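# The universal semiadditive character is a Tate construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of *Higher Semiadditive Character Theory* [H]. That theorem constructs universal characters, computes them over $K(n)$-local rings with higher roots of unity, and identifies the universal character of Morava $E$-theory with the transchromatic character. We deduce it from one formula, valid for every $K(n)$-local spectrum. The main step is an elementary contracting homotopy for a bar complex.

## 1. Introduction

Fix a prime $p$ and integers $0\le t\le n$. Put $c=n-t$, $\Lambda=\mathbb Z_p^c$ and $\Lambda_r=\Lambda/p^r$. Let $\mathcal F$ be the ∞-category of π-finite spaces. For $Z\in\mathcal F$ put
$$LZ=\operatorname{Map}(B\Lambda,Z)\simeq\operatorname*{colim}_r\operatorname{Map}(B\Lambda_r,Z)$$
(see [L, Proposition 3.4.7]). The functor $L\colon\mathcal F\to\mathcal F$ preserves finite limits, so it acts on spans.

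An *∞-commutative monoid* is a functor $Y^{(-)}\colon\operatorname{Span}(\mathcal F)\to\mathrm{Sp}$ whose value on $Z$ is identified with the cotensor $Y^Z$ by restriction to points. These form the category $\mathrm{CMon}_\infty$. A *character* is a natural transformation $X^{(-)}\to Y^{L(-)}$ of functors on spans.

### Previous results

Let $E$ be a Morava $E$-theory of height $n$, and let $C$ be its $T(t)$-local splitting algebra. The transchromatic character $\chi^{\rm tch}\colon E^Z\to C^{LZ}$ is due to Hopkins–Kuhn–Ravenel [HKR], Stapleton [S] and Lurie [L]. Ben-Moshe [BM] proved that it is natural in spans.

The main result of [H] is that universal characters exist, together with their computation in Theorem D of that paper and its version for modules. These are parts (a), (c) and (d) below. I know of no other proof.

### Statement

For a spectrum $N$ with an action of a finite group $G$, the *proper Tate construction* is
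$$N^{\tau G}=\operatorname{cofib}\Big(\operatorname*{colim}_{G/H,\ H\ne G}N^{hH}\to N^{hG}\Big),$$
where the maps are transfers.

**Theorem.**

**(a)** The functor $\mathrm{CMon}_\infty\to\operatorname{Fun}(\operatorname{Span}\mathcal F,\mathrm{Sp})$, $Y\mapsto Y^{L(-)}$, has a symmetric monoidal left adjoint $U$. The unit $\chi\colon X^{(-)}\to(UX)^{L(-)}$ is therefore the universal character of $X$. If $X$ is $T(n)$-local, then $UX$ is $T(t)$-local.

**(b)** For every $K(n)$-local spectrum $M$,
$$UM\simeq L_{T(t)}\operatorname*{colim}_r M^{\tau\Lambda_r},$$
where the actions are trivial and the colimit is along inflation. More generally, $(UM)^{LZ}\simeq L_{T(t)}\operatorname{colim}_r(M^Z)^{\tau\Lambda_r}$, naturally in $M$ and in $Z\in\operatorname{Span}(\mathcal F)$.

**(c)** There is a canonical equivalence $UE\simeq C$, under which the universal character extends $\chi^{\rm tch}$ from restrictions to spans. Any other such extension, in particular that of [BM], is homotopic to it.

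**(d)** Let $R$ be a $K(n)$-local commutative $\mathbb S_{K(n)}[\omega^{(n)}_{p^\infty}]$-algebra and $M$ a $K(n)$-local $R$-module. Let $e_r\in\pi_0L_{T(t)}(R^{B\Lambda_r})$ be the idempotents of [H], recalled in §6. There is a natural equivalence of functors $\operatorname{Span}(\mathcal F)\to\mathrm{Sp}_{T(t)}$
$$\operatorname*{colim}_r L_{T(t)}\big(M^{B\Lambda_r\times(-)}\big)[e_r^{-1}]\simeq(UM)^{L(-)}.$$
In particular, $UR\simeq\operatorname{colim}_rL_{T(t)}(R^{B\Lambda_r})[e_r^{-1}]$ as $T(t)$-local commutative algebras.

For $t=n$ we have $L=\mathrm{id}$, $UM=M$ and $e_r=1$, and there is nothing to prove. We assume $t<n$ from now on.

### What is new

Formula (b) and the route to (c) and (d) are new. In [H], a general $M$ is treated by adjoining roots of unity and then taking fixed points. Formula (b) needs neither step.

The proof in [H] uses cyclotomic blue shift, compatibility of characters with the Fourier transform, exterior powers of $p$-divisible groups, and Dieudonné modules. It also uses Ben-Moshe's theorem, and hence tempered ambidexterity. We use none of these. From character theory we take only the character isomorphism, natural for restrictions. Its compatibility with transfers comes out as part of (c).

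No result of [H] is assumed. The short proof of (a) follows [H, §§2.1–2.2] and is included in full. The structural Theorems B and C of [H] and its application to the $K(n)$-local sphere are neither used nor reproved.

## 2. Background

We use the following results, all of which predate [H]. Functor categories on spans carry Day convolution.

**(I1) Semiadditivity** [HL, Ha, CSY1, BMS]. In $\mathrm{Sp}_{T(k)}$, limits over π-finite spaces agree with colimits. So they commute with colimits and tensor products, and $L_{T(k)}N^{tC_p}=0$ for $T(k)$-local $N$. The functor $Y\mapsto Y^{(-)}$ is a lax symmetric monoidal full embedding of $\mathrm{Sp}_{T(k)}$ in $\mathrm{CMon}_\infty$. We write $\int_Z$ for the transfer along $Z\to *$, and $|Z|=\int_Z1$.

**(I2) Height** [CSY2, Theorem A, §4.4, Theorem 5.4.10]. Let $S$ be a $T(k)$-local commutative ring.

- If $W$ is a $k$-connected π-finite $p$-space, then $S\simeq S^W$ and $|W|\,|\Omega W|=1$. In particular $|B^kC_p|$ is a unit.
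- If $j<k$, then $S$ is $|B^jC_p|$-complete, so $|B^jC_p|$ lies in the Jacobson radical of $\pi_0S$.

Moreover, the ∞-commutative monoids with $L_n^f$-local underlying spectrum form the symmetric monoidal category $\prod_{k=0}^n\mathrm{Sp}_{T(k)}$.

**(I3) The character isomorphism** [S, §2], [L, §§2.7, 4.2, 4.7]. For $\beta\colon\Lambda_1\to C_p\subset U(1)$, let $x_\beta\in E^0(B\Lambda_1)$ be the Euler class, and put $x=\prod_{\beta\ne0}x_\beta$. Then
$$C=L_{T(t)}\operatorname*{colim}_rE^{B\Lambda_r}[x^{-1}].$$
This is a direct factor of the ring $L_{T(t)}\operatorname{colim}_rE^{B\Lambda_r}$, and $L_{T(t)}(C\otimes_E-)$ is conservative on $T(t)$-local $E$-modules. (Modulo the ideal $I_t=(p,u_1,\dots,u_{t-1})$, the elements inverted in [S] are powers of Euler classes, and the resulting extension is faithfully flat.)

The component of $\chi^{\rm tch}$ at $\gamma\colon B\Lambda_r\to Z$ is $E^Z\xrightarrow{\gamma^*}E^{B\Lambda_r}\to C$. For π-finite $Z$, the $E$-module $E^Z$ is perfect, and $\chi^{\rm tch}$ induces an equivalence $C\otimes_EE^Z\simeq C^{LZ}$.

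**(I4) Descent** (Hopkins–Ravenel; see [M, Proposition 10.10]). For the $E$-theory of the Honda formal group over $\mathbb F_{p^n}$, the $K(n)$-local $E$-modules generate $\mathrm{Sp}_{K(n)}$ as a thick subcategory.

We also use two standard models of the proper Tate construction [GM]. Let
$$P=\coprod_{[\Lambda:H]=p}\Lambda/H.$$
For $r\ge1$, the realization of the Čech nerve $P^{\bullet+1}$ is the universal space for the family of proper subgroups of $\Lambda_r$. Its unreduced suspension is $S^{\infty V}$ with $V=\bigoplus_{\beta\neq0}\beta$. Hence
$$N^{\tau\Lambda_r}=\operatorname{cofib}\big(\big|N[P^{\bullet+1}]^{h\Lambda_r}\big|\to N^{h\Lambda_r}\big).\tag{1}$$
If $N$ is an $E$-module with an $E$-linear action, the Thom isomorphism gives
$$N^{\tau\Lambda_r}=N^{h\Lambda_r}[x^{-1}].\tag{2}$$

## 3. Maps of Segal functors are determined at the point

Let $\mathcal T$ be a small ∞-category with finite limits in which every object is truncated, and write $\Gamma A=\operatorname{Map}(*,A)$. Let $\mathcal D$ be presentable and stable. For $X\colon\operatorname{Span}(\mathcal T)\to\mathcal D$, transfer and restriction along the points of $A$ give maps
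$$X(*)[\Gamma A]\to X(A)\to X(*)^{\Gamma A},$$
where the first term is a constant colimit. Call $X$ *co-Segal* if the first map is an equivalence for all $A$, and *Segal* if the second is. We write $\operatorname{map}$ for mapping spectra.

The two lemmas of this section are closely related to the universal properties of spans proved by Harpaz [Ha] and Cnossen–Lenz–Linskens [CLL]. We prove them directly.

**Lemma 1.** *If $X$ is co-Segal and $Y$ is Segal, then evaluation $\operatorname{map}(X,Y)\to\operatorname{map}(X(*),Y(*))$ is an equivalence.*

*Proof.* **Step 1: the bar complex.** Let $j\colon\mathcal T^{\rm op}\to\operatorname{Span}(\mathcal T)$ be the inclusion of the restrictions, and let $G=j_!j^*$. In the colimit defining $j_!$ at $A$, the spans $A'\xleftarrow{=}A'\to A$ are cofinal. So
$$(GX)(A)=\operatorname*{colim}_{A'\in(\mathcal T_{/A})^{\simeq}}X(A').$$
On $GX$, restrictions act by base change and transfers act by composition. The counit $GX\to X$ is given by transfer.

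Since $j^*$ is conservative and preserves colimits, $X=|G^{\bullet+1}X|$. The Segal condition says that $j^*Y$ is right Kan extended from $*$. Hence $\operatorname{map}(X,Y)=\operatorname{Tot}K^\bullet$, where
$$K^q=\operatorname{map}\big((G^qX)(*),Y(*)\big)=\lim_\sigma\operatorname{map}\big(X(A_q),Y(*)\big).$$
The limit is over the ∞-groupoid of *$q$-chains* $\sigma=(A_q\to\dots\to A_1\to A_0=*)$. The evaluation map is the projection $\operatorname{Tot}K^\bullet\to K^0$.

For $\phi\in K^q$, the value of $d^i\phi$ on a $(q+1)$-chain $\sigma$ is as follows.

- For $1\le i\le q$, delete $A_i$ and apply $\phi$.
- For $i=q+1$, delete $A_{q+1}$, apply $\phi$, and precompose with the transfer $X(A_{q+1})\to X(A_q)$.
- For $i=0$, each $a\in\Gamma A_1$ gives a $q$-chain of fibres $a^*\sigma=(a^*A_{q+1}\to\dots\to a^*A_1=*)$. The maps $X(A_{q+1})\to X(a^*A_{q+1})\xrightarrow{\phi}Y(*)$ assemble into a map to $Y(*)^{\Gamma A_1}=Y(A_1)$. Compose it with the transfer to $Y(*)$.

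The group $\pi_*K^q$ is a product over the isomorphism classes of $q$-chains. We write $\phi_\sigma$ for the components of $\phi$, and put $\delta=\sum(-1)^id^i$.

**Step 2: a homotopy.** Let $\mathrm{pr}$ be the projection of $K^{q+1}$ onto the chains with $A_{q+1}\simeq *$. Such a chain is a $q$-chain together with a point of $\Gamma A_q$. Thus $\mathrm{pr}\,d^{q+1}$ is induced by the maps $X(*)[\Gamma A_q]\to X(A_q)$, and is an equivalence. Define
$$h=(\mathrm{pr}\,d^{q+1})^{-1}\mathrm{pr}\colon K^{q+1}\to K^q.$$
Then $(h\phi)_\sigma$ depends only on the values of $\phi$ on the chains $(*\to A_q\to\dots\to A_0)$ extending $\sigma$.

On $K^q$ we have $hd^{q+1}=1$, and $hd^i=d^ih$ for $1\le i\le q$. To see the second identity, note that $\mathrm{pr}\,d^i$ factors through $\mathrm{pr}$ and that $\mathrm{pr}\,d^qh=\mathrm{pr}$. Therefore
$$\mathrm{pr}\,d^{q+1}d^ih=\mathrm{pr}\,d^id^qh=\mathrm{pr}\,d^i=\mathrm{pr}\,d^{q+1}hd^i.$$

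Put $\theta=h\delta-\delta h$, so that $\theta\delta=-\delta\theta$. On $\pi_*K^0$ we have $\theta=hd^0-hd^1=0$. For $q\ge1$, the identities above give
$$\theta=(-1)^{q+1}+\rho\quad\text{on }\pi_*K^q,\qquad\text{where }\rho=hd^0-d^0h.$$

**Step 3: $\theta$ is invertible for $q\ge1$.** For a $q$-chain $\sigma$, let $m_i\ge-2$ be least such that $A_i\to A_{i-1}$ is $m_i$-truncated. Put
$$m=\max_im_i,\qquad w(\sigma)=\max_{1\le i\le q}(qm_i+i).$$
If $m=-2$, all the $A_i$ are terminal. Both $(hd^0\phi)_\sigma$ and $(d^0h\phi)_\sigma$ are then $\phi_\sigma$, so $(\rho\phi)_\sigma=0$.

Suppose $m\ge-1$. By the descriptions of $d^0$ and $h$, the component $(\rho\phi)_\sigma$ depends only on the values of $\phi$ on chains
$$\sigma'=(A'\to a^*A_q\to\dots\to a^*A_1=*),\qquad a\in\Gamma A_1,$$
whose top map is either a base change of a point of $A_q$ or a point of $a^*A_q$.

A point of an $m$-truncated object is an $(m-1)$-truncated map. So the top map contributes at most $q(m-1)+q=qm<w(\sigma)$ to $w(\sigma')$. Each other map of $\sigma'$ is a base change of a map of $\sigma$, with its index lowered by one. Hence $w(\sigma')<w(\sigma)$. The equation $\theta\psi=\phi$ can therefore be solved uniquely for $\psi$, by induction on $w$.

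**Step 4: conclusion.** On $\pi_*K^0$ we have $\theta\delta=-\delta\theta=0$, so $\delta=0$ there. Let $\phi=\theta\psi$ be a cocycle of positive degree. Then $\theta\delta\psi=-\delta\phi=0$, so $\delta\psi=0$ and $\phi=-\delta h\psi$.

The $E_2$-page of the Bousfield–Kan spectral sequence is thus $\pi_*K^0$, concentrated in cosimplicial degree zero. It follows that $\operatorname{Tot}K^\bullet\simeq K^0$. ∎

**Lemma 2.** *Let $\mathcal D=\mathrm{Sp}_{T(t)}$, and suppose that every $\Gamma A$ is π-finite.*

1. *If $\Gamma A=\emptyset$ and $Y$ is Segal, then $\operatorname{map}(X(A\times-),Y)=0$ for every $X$.*
2. *Every Segal functor is co-Segal.*

*Proof.* Let $Q=\operatorname{cofib}(X[\Gamma A]\to X(A\times-))$, where the map is transfer. In $\operatorname{Span}(\mathcal T)$ every object is self-dual, and duality exchanges transfers with restrictions. So for Segal $Y$,
$$\operatorname{map}(Q,Y)=\operatorname{map}\big(X,\operatorname{fib}(Y(A\times-)\to Y^{\Gamma A})\big)=0.$$
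This gives part 1.

Segal functors are closed under $X\mapsto X(A\times-)$, and they are closed under colimits by (I1). If $X$ is Segal, we may therefore take $Y=Q$ and conclude that $Q=0$. Evaluating at $*$ gives part 2. ∎

## 4. Proof of (a)

The functor $U$ is left Kan extension along $L$, followed by the reflection onto $\mathrm{CMon}_\infty$. The Kan extension is symmetric monoidal because $L$ is. The reflection exists because the Segal condition is locality for a set of maps. It is symmetric monoidal because Segal functors are closed under $Y\mapsto Y(Z\times-)$, the internal hom out of a generator.

Let $S=U\mathbb S_{T(n)}$. If $X$ is $T(n)$-local, then $UX$ is an $S$-module. At the point, $\chi$ is a ring map $\mathbb S_{T(n)}\to S$, and by naturality it sends $|Z|$ to $|LZ|$. Since $L_n^f$ is smashing, $S$ and its modules have $L_n^f$-local underlying spectra. By (I2), $S=\prod_{k\le n}S_k$ with $S_k$ a $T(k)$-local ring. It suffices to show that $S_k=0$ for $k\ne t$.

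Put $W=LB^nC_p$. This is an infinite loop space with $\pi_jW=H^{n-j}(\Lambda;\mathbb F_p)$. This continuous cohomology is exterior on the coordinate classes $y_1,\dots,y_c$, with top class $y=y_1\cdots y_c$. Hence
$$W\simeq B^tC_p\times W',\qquad W'\text{ is }t\text{-connected},\tag{3}$$
where the first factor is included by $b\mapsto b\cup y$.

Let $k>t$. The unit $|B^nC_p|$ of $\mathbb S_{T(n)}$ maps to $|B^tC_p|\,|W'|$, which lies in the Jacobson radical of $\pi_0S_k$. So $S_k=0$.

Let $k<t$. The unit $1-|B^nC_p|\,|B^{n-1}C_p|$ of $\mathbb S_{T(n)}$ maps to $1-|W|\,|\Omega W|$. This is zero in $\pi_0S_k$, because $W$ is $k$-connected. So $S_k=0$. ∎

## 5. Proof of (b) and (c)

From now on $\mathcal D=\mathrm{Sp}_{T(t)}$, and
$$\mathcal T=\operatorname*{colim}_r\operatorname{Fun}(B\Lambda_r,\mathcal F)$$
is the category of π-finite spaces with a continuous $\Lambda$-action.

Let $q_s\in LB\Lambda_s$ be the quotient map. If $A$ is a $\Lambda_s$-space, then $\Gamma A=\operatorname{colim}_rA^{h\Lambda_r}$ is the fibre of $L(A_{h\Lambda_s})\to LB\Lambda_s$ over $q_s$. In particular $\Gamma A$ is π-finite, so §3 applies.

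Let $u\colon\mathcal F\to\mathcal T$ give a space the trivial action. Then $L=\Gamma u$. So for $Y\in\mathcal D$, the functor $Y^{L(-)}$ is the restriction along $u$ of the Segal functor $Y^{\Gamma(-)}$.

For $K(n)$-local $M$, let $\widetilde M\colon\operatorname{Span}(\mathcal T)\to\mathcal D$ be the left Kan extension of $L_{T(t)}(M^{(-)})$ along $u$. A $\Lambda_s$-space over $uZ\times A$ is the same as a space over $Z\times A_{h\Lambda_s}$. Therefore
$$\operatorname{Map}_{\operatorname{Span}\mathcal T}(u(-),A)=\operatorname*{colim}_s\operatorname{Map}_{\operatorname{Span}\mathcal F}(-,A_{h\Lambda_s}),$$
which gives
$$\widetilde M(A)=L_{T(t)}\operatorname*{colim}_sM^{A_{h\Lambda_s}}.$$
Using transfers along the Čech nerve of $P$, define
$$\Phi M=\operatorname{cofib}\big(\big|\widetilde M(P^{\bullet+1}\times-)\big|\to\widetilde M\big).\tag{4}$$
By (1),
$$\Phi M(A)=L_{T(t)}\operatorname*{colim}_s(M^A)^{\tau\Lambda_s}.\tag{5}$$

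**Proposition 3.** *The functor $\Phi M$ is Segal for every $K(n)$-local $M$.*

*Proof.* The spectra $M$ with this property form a thick subcategory. By (I4), we may assume that $M$ is an $E$-module. Then $M^Z=M\otimes_EE^Z$ for π-finite $Z$, because $E^Z\simeq L_{K(n)}E[Z]$ is perfect. By (2),
$$\Phi M(A)=L_{T(t)}(M\otimes_E\Phi E(A)).$$
By (I1), it suffices to treat $M=E$.

Fix $A$ and put $F=\Gamma A=\operatorname{colim}_sA^{h\Lambda_s}$. The space $F$ has finite skeleta, and the terms of the colimit are uniformly truncated. So the identity of $F$ lifts to compatible maps $F\to A^{h\Lambda_s}$ for all large $s$. Such a map is an $F$-family of sections of $Z=A_{h\Lambda_s}\to B\Lambda_s$. By (2) and (I1), the Segal map of $\Phi E$ at $A$ is the colimit over $s$ of the induced maps
$$L_{T(t)}\big(E^Z[x^{-1}]\big)\to\big(L_{T(t)}(E^{B\Lambda_s}[x^{-1}])\big)^F.$$

We show that each of these is an equivalence. By (I3), we may first tensor with $C$. The map then becomes the result of inverting $\chi^{\rm tch}(x)$, in $\mathcal D$, in
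$$\mu^*\colon C^{LZ}\to C^{F\times LB\Lambda_s},\qquad\mu(a,\gamma)=a\circ\gamma.$$
The map $\mu$ lies over $LB\Lambda_s$. So we may treat each component $\alpha\in\pi_0LB\Lambda_s=\operatorname{Hom}(\Lambda,\Lambda_s)$ separately.

*Suppose $\alpha$ is surjective.* On the fibres over $q_s$, the map $\mu$ is the identity of $F$. Precomposition with $\operatorname{Aut}(\Lambda)$ commutes with $\mu$ and is transitive on surjections. So $\mu$ is an equivalence over the component of $\alpha$.

*Suppose $\alpha$ is not surjective.* Choose a nonzero $\beta\colon\Lambda_s\to C_p$ with $\beta\alpha=0$. Then $L\beta$ maps the component of $\alpha$ into the component $BC_p\subset LBC_p$ of constant loops. So both sides are $C^{BC_p}$-modules on which $\chi^{\rm tch}(x_\beta)$ acts as the Euler class. After inverting it, both are modules over $L_{T(t)}C^{tC_p}=0$. ∎

**Proof of (b).** For $Y\in\mathcal D$ there are natural equivalences
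$$\operatorname{map}(M^{(-)},Y^{L(-)})\simeq\operatorname{map}(\widetilde M,Y^{\Gamma(-)})\simeq\operatorname{map}(\Phi M,Y^{\Gamma(-)})\simeq\operatorname{map}(\Phi M(*),Y).\tag{6}$$
The first is adjunction. The second follows from (4) and part 1 of Lemma 2, since $\Gamma P=\emptyset$. The third is Lemma 1, since $\Phi M$ is co-Segal by Proposition 3 and part 2 of Lemma 2.

By (a), $UM$ lies in $\mathcal D$, so (6) gives $UM\simeq\Phi M(*)$. The universal character corresponds to a map of Segal functors $\Phi M\to(UM)^{\Gamma(-)}$ that is an equivalence at $*$. Hence
$$\Phi M\simeq(UM)^{\Gamma(-)}.\tag{7}$$
Restricting along $u$ and using (5) proves (b). ∎

Write $\kappa\colon\widetilde M(*)\to\Phi M(*)\simeq UM$ for the canonical map. On $M^{B\Lambda_r}$ it is $\chi$ followed by evaluation at $q_r$. In particular, it is a map of commutative rings when $M$ is a commutative ring.

**Proof of (c).** By (2) and (I3), $UE\simeq\Phi E(*)=C$, and $\kappa$ is the projection of $\widetilde E(*)$ onto this direct factor.

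We have $C^{LZ}=\lim_rC^{\operatorname{Map}(B\Lambda_r,Z)}$. By the Yoneda lemma, a transformation $E^{(-)}\to C^{L(-)}$ natural for restrictions is therefore the same as a map $\widetilde E(*)\to C$. By (I3), $\chi^{\rm tch}$ corresponds to $\kappa$.

By (6), a character with values in $C$ is the same as a map $f\colon C\to C$, and forgetting transfers sends $f$ to $f\kappa$. The universal character is $f=\mathrm{id}$, so it extends $\chi^{\rm tch}$. Any other extension satisfies $f\kappa\simeq\kappa$. Since $\kappa$ has a section, $f\simeq\mathrm{id}$. ∎

## 6. Proof of (d)

The ring $R$ comes with compatible primitive roots of unity $\omega_r\colon B^n\mathbb Z/p^r\to R^\times$. Put $\omega=\omega_1$. By the construction of cyclotomic extensions [CSY3, §1.1], primitivity means that
$$\int_{B^nC_p}\omega=0\quad\text{in }\pi_0R.\tag{8}$$

We recall the definition of $e_r$. The assembly map, the Fourier transform and the cup product compose to a ring map
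$$L_{T(t)}(R)[B^t\mathbb Z/p^r]\to L_{T(t)}(R^{B\Lambda_r}).$$
By definition, it sends a point $b$ to $\omega_r(b\cup y_1\cup\dots\cup y_c)$, with the coordinate classes taken modulo $p^r$. The element $e_r$ is the image of the cyclotomic idempotent $1-|B^tC_p|^{-1}\int_{b\in B^tC_p}b$. For $b\in B^tC_p$, only the classes modulo $p$ matter. So every $e_r$ is the inflation of
$$e=1-\frac1{|B^tC_p|}\int_{b\in B^tC_p}\omega(b\cup y)\ \in\ \pi_0L_{T(t)}(R^{B\Lambda_1}).$$

By (7), it suffices to prove that $\widetilde M\to\Phi M$ induces $\widetilde M[e^{-1}]\simeq\Phi M$, and then to restrict along $u$.

Kan extension along $u$ is symmetric monoidal. The operation (4) is Day convolution with an idempotent algebra, because the Čech nerve of $P$ splits after multiplying by $P$. So $\widetilde M\to\Phi M$ is a map of modules over the algebra map $\widetilde R\to\Phi R$. We make two computations.

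**The element $e$ restricts to $0$ in $\widetilde R(P)$.** Restrict to a subgroup of index $p$ in $\Lambda_2$. There the classes $y_i$ are linearly dependent. They also square to zero, even for $p=2$, because they lift to $\mathbb Z/p^2$. So $y$ restricts to zero. The family $\omega(b\cup y)$ becomes constant at $1$, and $e$ becomes $0$.

Each value of $\widetilde M(P^{k+1}\times-)$ is an $\widetilde R(P)$-module. By (4), it follows that $\widetilde M[e^{-1}]\simeq(\Phi M)[e^{-1}]$.

**The element $e$ maps to $1$ in $\Phi R(*)=UR$.** Let $g=\chi(\omega)\in\pi_0(UR)^W$, with $W=LB^nC_p$. Naturality of $\chi$ for restrictions gives $\kappa(\omega(b\cup y))=g(b\cup y)$, as families in $b$. By (3) and (I2), $g$ is pulled back from the factor $B^tC_p$. Naturality for transfers and (8) now give
$$0=\chi\Big(\int_{B^nC_p}\omega\Big)=\int_Wg=|W'|\int_{b\in B^tC_p}g(b\cup y).$$
The element $|W'|$ is a unit. The map $\kappa$ commutes with integrals, being a map of $T(t)$-local spectra. Hence $\kappa(e)=1$.

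Thus $\widetilde M[e^{-1}]\simeq(\Phi M)[e^{-1}]\simeq\Phi M$. For $M=R$, the equivalence at the point is induced by the ring map $\kappa$. This proves (d) and completes the proof of the Theorem. ∎

## 7. Complements

Formula (b) also gives Theorem E of [H].

**Corollary.** *Let $t=0$, let $M$ be $K(n)$-local, and let $Z$ be π-finite. The action of $\mathrm{GL}_n(\mathbb Z_p)$ on $\pi_*(UM)^{LZ}$ has open stabilizers, and its invariants are $\mathbb Q\otimes\pi_*M^Z$.*

Discrete rational modules have no higher continuous cohomology, so this identifies the continuous homotopy fixed points with $L_{\mathbb Q}(M^Z)$.

*Proof.* The equivalence in (b) is natural in automorphisms of $\Lambda$, and these act on the $r$-th term through $\operatorname{Aut}(\Lambda_r)$. So it suffices to show, for $K(n)$-local $N$ and $r\ge1$, that
$$\mathbb Q\otimes N\to(\mathbb Q\otimes N^{\tau\Lambda_r})^{h\operatorname{Aut}(\Lambda_r)}$$
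is an equivalence. As in Proposition 3, this reduces to $N=E$. By (2), that case says that the invariants of $E^*(B\Lambda_r)[x^{-1}]$ are $p^{-1}E^*$, which is proved in [HKR, §6]. ∎

**Remark.** A transformation $C^{L(-)}\to Y^{L(-)}$ is not in general induced by its value at the point, as the action of $\operatorname{Aut}(\Lambda)$ shows. The proof in [H, §5.1] needs this property for one particular transformation $C^{L(-)}\to(UE)^{L(-)}$. The lemma invoked there compares $E^{(-)}$-linear transformations, and linearity of the transformation induced by the value at the point is not checked. In our proof this step is supplied by Lemma 1, after passing from $\mathcal F$ to $\mathcal T$.

## References

[BM] S. Ben-Moshe, *Higher semiadditivity in transchromatic homotopy theory*, arXiv:2411.00968.

[BMS] S. Ben-Moshe and T. Schlank, *Higher semiadditive algebraic K-theory and redshift*, Compos. Math. 160 (2024).

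[CLL] B. Cnossen, T. Lenz and S. Linskens, *Parametrized (higher) semiadditivity and the universality of spans*, arXiv:2403.07676.

[CSY1] S. Carmeli, T. Schlank and L. Yanovski, *Ambidexterity in chromatic homotopy theory*, Invent. Math. 228 (2022).

[CSY2] S. Carmeli, T. Schlank and L. Yanovski, *Ambidexterity and height*, Adv. Math. 385 (2021); arXiv:2007.13089.

[CSY3] S. Carmeli, T. Schlank and L. Yanovski, *Chromatic cyclotomic extensions*, Geom. Topol. 28 (2024); arXiv:2103.02471.

[GM] J. Greenlees and J. P. May, *Generalized Tate cohomology*, Mem. Amer. Math. Soc. 113 (1995).

[H] *Higher Semiadditive Character Theory*, arXiv:2607.07431 (2026).

[Ha] Y. Harpaz, *Ambidexterity and the universality of finite spans*, Proc. Lond. Math. Soc. 121 (2020).

[HKR] M. Hopkins, N. Kuhn and D. Ravenel, *Generalized group characters and complex oriented cohomology theories*, J. Amer. Math. Soc. 13 (2000).

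[HL] M. Hopkins and J. Lurie, *Ambidexterity in K(n)-local stable homotopy theory*, preprint, 2013.

[L] J. Lurie, *Elliptic Cohomology III: Tempered Cohomology*, preprint, 2019.

[M] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016); arXiv:1404.2156.

[S] N. Stapleton, *Transchromatic generalized character maps*, Algebr. Geom. Topol. 13 (2013); arXiv:1110.3346.
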